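# Which event structures are unfoldings of finite Petri nets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Myhill–Nerode theorem for safe Petri nets. A finitely branching event structure is the unfolding of a finite safe net if and only if its futures can be identified coherently so that every infinite run repeats a state without moving the events that took no part. We deduce that it is undecidable whether a finitely presented event structure comes from a finite safe net, as Chalopin and Chepoi conjectured. We also settle their conjecture on hyperbolic domains: it is true for finitely presented structures, and has continuum many counterexamples in general. Finally, finite bounded nets have the same unfoldings as finite safe nets.

## 1. Introduction

Nielsen, Plotkin and Winskel [17] unfolded safe Petri nets into event structures. Van Glabbeek and Plotkin [11] extended the correspondence to all nets without self-loops. Their translation back to nets uses one transition per event, so a non-terminating behaviour always gives an infinite net. This leaves a basic question, already for the event structures of [17]: which behaviours are those of *finite* nets?

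### Previous results

Thiagarajan [20] conjectured that the unfoldings of finite safe nets are exactly the *regular* event structures, those with finite branching and finitely many futures up to isomorphism. This holds for conflict-free structures [18] and for context-free domains [2].

Chalopin and Chepoi [6] disproved the conjecture. Their counterexample is even *strongly regular*, that is, presented by a finite nonpositively curved cube complex. Using Agol's theorem [1], they proved the conjecture for strongly regular structures when the whole universal cover of the complex is hyperbolic.

The known characterisations of net unfoldings ask for a suitable finite labelling of the events [15, 20], or for a finite *special* cube complex, whose hyperplanes are such labels [7]. Producing labels is the difficulty. Bounded branching does not even guarantee a finite labelling that separates simultaneously enabled events [8, 9].

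Chalopin and Chepoi asked under which conditions a regular event structure comes from a finite net [7, §2.2]. In the concluding section of [6] they also:

- conjectured that this property is undecidable;
- conjectured that it holds for every regular event structure with a hyperbolic domain;
- asked whether every regular event structure is strongly regular.

We address all four points.

### Definitions

An *event structure* is a set $E$ with a partial order $\le$ and a symmetric irreflexive conflict relation $\#$. Each set $[e]=\{a:a\le e\}$ is finite, and $e\# f\le f'$ implies $e\# f'$. Isomorphisms preserve and reflect $\le$ and $\#$.

A *configuration* is a finite, downward closed, conflict-free set. The *residual* at a configuration $x$ is the substructure
$$E_x=\{e\notin x : e\text{ is in conflict with no event of }x\}.$$
Its minimal events are *enabled* at $x$ and form the set $\mathrm{en}(x)$. We call $E$ *finitely branching* if every $\mathrm{en}(x)$ is finite. It is *regular* if, in addition, its residuals fall into finitely many isomorphism classes.

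A *run* is a sequence of configurations, starting anywhere, in which each step adds one event. A *net unfolding* is an event structure isomorphic to the unfolding of a finite safe net.

**Definition.** A *congruence* on $E$ is an equivalence $\sim$ on configurations, with an isomorphism $\theta_{xy}:E_x\to E_y$ for each pair $x\sim y$, such that:

1. $\theta_{yz}\theta_{xy}=\theta_{xz}$;
2. if $x\sim y$ and $w$ is a configuration of $E_x$, then $x\cup w\sim y\cup\theta_{xy}(w)$, and the isomorphism for this pair is the restriction of $\theta_{xy}$.

It has *finite index* if $\sim$ has finitely many classes.

For configurations $x\subseteq y$, the set of *bystanders* is
$$B(x,y)=\{e\in E_y:[e]\cap y\subseteq x\}.$$
These are the future events concurrent with everything in $y\setminus x$. They belong to both $E_x$ and $E_y$.

A *loop* is a pair $x\subsetneq y$ with $x\sim y$. It is *local* if $\theta_{xy}$ fixes every event of $B(x,y)$.

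For example, take two independent chains $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$, with $x=\emptyset$ and $y=\{a_1\}$. The isomorphism that shifts the first chain is local. The one that exchanges the chains is not.

### New results

**Theorem 1.** For a finitely branching event structure $E$, the following are equivalent.

- (a) $E$ is a net unfolding.
- (b) $E$ has a congruence of finite index in which every loop is local.
- (c) $E$ has a congruence such that every infinite run contains a local loop.

Condition (c) involves no alphabet, independence relation or processes. If no residual has a nontrivial automorphism, then isomorphisms between residuals are unique and automatically form a congruence. In that case Thiagarajan's conjecture has the following correction.

**Corollary 2.** Let $E$ be finitely branching, and suppose no residual has a nontrivial automorphism. Then $E$ is a net unfolding if and only if every infinite run contains $x\subsetneq y$ with an isomorphism $E_x\to E_y$ fixing every bystander.

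The *domain* of $E$ is the graph on its configurations, with an edge from $x$ to $x\cup\{e\}$ for each $e\in\mathrm{en}(x)$. We call $E$ *hyperbolic* if the underlying undirected graph is Gromov hyperbolic.

**Theorem 3.** A finitely branching hyperbolic event structure is a net unfolding if and only if it has a congruence of finite index. In particular, every strongly regular hyperbolic event structure is a net unfolding.

Only the domain has to be hyperbolic, and Agol's theorem is not used. This weaker hypothesis is what gives the next result.

**Theorem 4.** Given a finite directed nonpositively curved square complex and a vertex, it is undecidable whether the event structure they present is a net unfolding. When a net exists, the least number of places it needs has no computable bound in terms of the input.

**Theorem 5.** There are continuum many pairwise non-isomorphic regular hyperbolic event structures. All but countably many are neither net unfoldings nor strongly regular.

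Thus the hyperbolic conjecture is false as stated, and regular does not imply strongly regular. The same examples show that the hypothesis on automorphisms in Corollary 2 cannot be dropped.

**Theorem 6.** The individual-token unfolding of a finite bounded place/transition net, in which every transition has an input, is isomorphic as an event structure to the unfolding of a finite safe net.

Best and Wimmel [4] proved the analogous statement for pomset languages, which do not record branching. All our results concern event structures as defined above, without action labels. We do not treat the collective-token semantics of [11].

### Results used

A labelling of $E$ by a finite alphabet is *nice* if distinct events enabled at a common configuration have distinct labels. It is *regular* if there are finitely many labelled residuals up to isomorphism.

**Fact A** (Thiagarajan [20] with Morin [15]; see [7, §2.2]). $E$ is a net unfolding if and only if it has a regular nice labelling. In the unfolding of a safe net, labelling by transitions is nice, and the marking determines the labelled residual.

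A cube complex is *directed* if its edges are oriented so that opposite edges of squares are parallel. A square complex is nonpositively curved if its vertex links are simple graphs without triangles.

**Fact B** ([3]; [6]). The 1-skeleton of a CAT(0) cube complex, oriented away from a vertex, is the domain of an event structure. So is the graph of vertices reachable by directed paths from a vertex in the universal cover of a directed nonpositively curved cube complex $Y$.

Event structures obtained in the second way from a finite $Y$ are called *strongly regular*.

A finite set of Wang tiles is *4-way deterministic* if a tile is determined by the colours of any two adjacent sides.

**Fact C.** Some 4-way deterministic tile set tiles the plane, but never periodically (Kari and Papasoglu [12]). It is undecidable whether a 4-way deterministic tile set tiles the plane (Lukkarila [13]).

## 2. Holonomy

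The definition of bystanders gives
$$B(x,z)=B(x,y)\cap B(y,z)\qquad(x\subseteq y\subseteq z).\tag{1}$$

Fix a congruence. Write $q(x)$ for the class of $x$. Choose a representative $r_q$ of each class $q$, put $M_q=E_{r_q}$, and define the *chart*
$$\varphi_x=\theta_{x,r_{q(x)}}:E_x\to M_{q(x)}.$$

For $x\subseteq y$, the *holonomy* $h(x,y)$ is the partial injection from $M_{q(x)}$ to $M_{q(y)}$ given by
$$\varphi_x(e)\mapsto\varphi_y(e)\qquad(e\in B(x,y)).$$
The classes $q(x)$ and $q(y)$ count as part of $h(x,y)$. The congruence has *finite holonomy* if only finitely many $h(x,y)$ occur. This implies finite index.

Let $w$ be a configuration of $E_x$, and let $r=r_{q(x)}$. The congruence axioms give $x\cup w\sim r\cup\varphi_x(w)$ and $\varphi_{x\cup w}=\varphi_{r\cup\varphi_x(w)}\varphi_x$ on $E_{x\cup w}$. Hence:

> **(∗)** The class $q(x\cup w)$, the change of chart $\varphi_{x\cup w}\varphi_x^{-1}$ and the holonomy $h(x,x\cup w)$ depend only on $q(x)$ and $\varphi_x(w)$.

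We add a fourth condition to Theorem 1:

- (d) $E$ has a congruence with finite holonomy.

**Proof of (a) ⇒ (b).** Take a regular nice labelling. Put $x\sim y$ if the labelled residuals are isomorphic. A run from a given configuration is determined by its sequence of labels, so the isomorphism is unique. These isomorphisms therefore form a congruence of finite index.

Let $x\subsetneq y$ be a loop and $e\in B(x,y)$. A linear extension of $[e]\setminus x=[e]\setminus y$ defines a run from $x$ and a run from $y$ with the same labels. So $\theta_{xy}$ maps the first run to the second, and fixes $e$. ∎

The implication (b) ⇒ (c) is the pigeonhole principle.

**Proof of (c) ⇒ (d).** By König's lemma, for each configuration $z$, all sufficiently long runs from $z$ contain a local loop.

If a run from $\emptyset$ to $y$ contains a loop $u\subsetneq v$, then $y$ is equivalent to the smaller configuration $u\cup\theta_{vu}(y\setminus v)$. So every class contains a configuration of bounded size, and the index is finite.

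The map $\theta_{zz'}$ carries loops above $z$ to loops above $z'$. It conjugates their isomorphisms and preserves bystanders, so it preserves locality. Hence there is one $N$ such that every run of $N$ steps contains a local loop.

Fix $z$. Call $y\supseteq z$ *short* if $|y\setminus z|\le N$. We claim that for every $y\supseteq z$:

- there is a short $y'\sim y$ such that $\theta_{yy'}$ fixes $B(z,y)$ pointwise;
- $B(z,y)$ is an intersection of sets $B(z,v)$ with $v$ short.

Use induction on $|y|$. The claim is trivial for short $y$. Otherwise, the first $N$ steps of a run from $z$ to $y$ contain a local loop $u\subsetneq v$. Put $\theta=\theta_{vu}$ and $y_1=u\cup\theta(y\setminus v)$.

Then $\theta_{yy_1}$ is a restriction of $\theta$, and $\theta(B(v,y))=B(u,y_1)$. By (1), the set $B(z,v)$ lies in $B(z,u)$ and is fixed pointwise by $\theta$. Therefore
$$B(z,y)=B(z,v)\cap B(v,y)=B(z,v)\cap B(u,y_1)=B(z,v)\cap B(z,y_1).$$
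Both assertions now follow from those for $y_1$.

Thus $h(z,y)$ is the restriction of one of finitely many maps $h(z,y')$ to one of finitely many sets. By (∗), it suffices to let $z$ range over the finitely many representatives. ∎

## 3. From finite holonomy to a net

We now prove (d) ⇒ (a) by constructing a regular nice labelling.

A depth-first search explores the causal past of an event, and its state on reaching the event is the label. The search reuses a bounded supply of time stamps, an idea from asynchronous automata [16, 21]. Regularity follows from a bound on how searches interleave, in the spirit of Ochmański's use of lexicographic normal forms [19]. In those works the alphabet is given, whereas here we must build it.

Fix a congruence with finite holonomy. Let $d$ bound the sizes of the sets $\mathrm{en}(x)$.

### 3.1 Views

For $f\in E_x$, the configuration $[f]\cap x$ is the *view* of $f$ in $x$. The events of $E_x$ with a given view form a *view class*.

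**Lemma 7.** There are a number $K$ and finite Boolean algebras $\mathcal B_q$ of subsets of $M_q$ with the following property. Every $x$ has at most $K$ views, and $\varphi_x$ maps each view class to a member of $\mathcal B_{q(x)}$.

*Proof.* Let $\mathcal B_q$ be generated by the ranges of the finitely many holonomies ending in $q$.

For $a\in x$, the set $x_a=\{b\in x:a\not\le b\}$ is a configuration, and
$$B(x_a,x)=\{f\in E_x:a\notin[f]\}.$$
Each view class is a Boolean combination of these sets. Take $K$ to bound the number of atoms of every $\mathcal B_q$. ∎

### 3.2 The search

Fix a linear order on the minimal events of each $M_q$. Through $\varphi_x$ it orders $\mathrm{en}(x)$.

The *search for a configuration $D$* maintains a configuration $x\subseteq D$, a stack of events, and a set of *records* $(\tau,\pm,R)$. In a record, the *stamp* $\tau$ is a positive integer and $R$ is a nonempty subset of $E_x$.

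Initially $x=\emptyset$, the stack holds $\mathrm{en}(\emptyset)$ in order, and there are no records. While the stack is nonempty, the search *queries* the top event $c$. It removes $c$ from the stack, lets $\tau$ be the least stamp not in use, and does one of two things.

**If $c\notin D$, it rejects $c$.** It adds the record $(\tau,-,\{c\})$.

**If $c\in D$, it accepts $c$.** It performs these steps:

1. Add the record $(\tau,+,\{f\in E_x:x\subseteq[f],\ c\notin[f]\})$.
2. Replace $x$ by $x\cup\{c\}$.
3. Intersect the set in every record with the new $E_x$, and delete the records whose set is empty.
4. Delete from the stack the events no longer enabled. Push the newly enabled events in the order given by the new $\varphi_x$. We call $c$ their *parent*.

The stack always consists of enabled events. An event that ceases to be enabled is never enabled again, so each event is pushed at most once.

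The search terminates, since it accepts at most $|D|$ events. It accepts all of $D$: by induction along $\le$, each event of $D$ is pushed, and no other event of $D$ disables it.

We also use two immediate properties.

- The parent of $c$ is the last accepted event of $[c]\setminus\{c\}$.
- The searches for $D$ and $D'$ coincide until the first query of an event belonging to exactly one of them.

The *state* of the search consists of $q(x)$ and the images under $\varphi_x$ of the stack and the records.

**Lemma 8.** Only finitely many states occur. The next state is determined by the current state and the answer (accept or reject).

*Proof.* The sets in negative records are distinct singletons of enabled events, so there are at most $d$ of them.

Let $a_1,\dots,a_n$ be the events accepted so far. The positive record created by $a_i$ has the set
$$\{f\in E_x:a_1,\dots,a_{i-1}\in[f],\ a_i\notin[f]\},$$
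and is present exactly when this set is nonempty. These sets are pairwise disjoint unions of view classes. So there are at most $K$ positive records, and their images lie in $\mathcal B_{q(x)}$. All stamps are therefore at most $K+d+1$, and there are finitely many states.

The set $\{f\in E_x:x\subseteq[f]\}$ is the complement of the union of the positive sets. So the new record can be computed in $M_{q(x)}$ from the state. The rest of the update is determined by (∗). ∎

Applying Lemma 8 and (∗) repeatedly gives:

> **(∗∗)** Suppose a search is at $x$. Its state and the subsequent answers determine all subsequent states and the $\varphi_x$-images of all events subsequently queried.

Define $\lambda(e)$ to be **the state of the search for $[e]$ just before it queries $e$**. At that moment $x=[e]\setminus\{e\}$.

### 3.3 The labelling is nice

**Lemma 9.** If distinct events $e$ and $f$ are enabled at a configuration $y$, then $\lambda(e)\ne\lambda(f)$.

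*Proof.* Both $[e]\setminus\{e\}$ and $[f]\setminus\{f\}$ lie in $y$, so $e\notin[f]$ and $f\notin[e]$.

Consider the first query on which the searches for $[e]$ and $[f]$ disagree. Neither $e$ nor $f$ has been queried earlier. By symmetry, assume the queried event $c$ lies in $[e]\setminus[f]$. Both searches choose the same unused stamp $\tau$.

The search for $[f]$ creates the record $(\tau,-,\{c\})$. The configuration $y\cup\{e\}$ contains both $c$ and $[f]\setminus\{f\}$. So $c$ stays in the residual until $f$ is queried, and $\lambda(f)$ has a negative record with stamp $\tau$.

If $c=e$, then $\lambda(e)$ has no record with stamp $\tau$.

Otherwise the search for $[e]$ creates a positive record with stamp $\tau$. Its set contains $f$, because all previously accepted events lie in $[f]$ and $c$ does not. Since $[e]\setminus\{e\}\subseteq y$, the event $f$ stays in the residual until $e$ is queried, so this record survives. Distinct records have distinct stamps.

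In both cases $\lambda(e)$ has no negative record with stamp $\tau$. ∎

### 3.4 The labelling is regular

Fix configurations $z\subseteq D$. We divide the search for $D$ into phases relative to $z$.

A *detour* begins when, outside a detour, an event $c\in E_z$ is queried. It consists of that query and continues until every event pushed from that query onwards has left the stack. Every event queried in the detour is $\ge c$, so none lies in $z$.

The possibly empty stretches before, between and after the detours are the *main phases*. Since $D\setminus z\subseteq E_z$, an event queried in a main phase is accepted exactly when it lies in $z$.

**Lemma 10.** There are at most $dK$ detours.

*Proof.* Let $c$ begin a detour. It was not pushed during a detour. So either $c\in\mathrm{en}(\emptyset)$ and its view in $z$ is empty, or its parent lies in $z$ and is the last accepted event of that view.

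Hence events that begin detours and have the same view were pushed at the same moment. There are at most $K$ views, and at most $d$ events are pushed at once. ∎

The next lemma says that a bounded amount of information about $z$ suffices to simulate the search for any extension of $z$.

**Lemma 11.** There is a function $T$ on configurations, with finite range, such that for $f\in E_z$ with $z\subseteq[f]$, the label $\lambda(f)$ is determined by $T(z)$ and $\varphi_z(f)$.

*Proof.* Consider the search for any $D\supseteq z$, and put $w=D\setminus z$. Write its current configuration as $x=u\cup v$, with $u=x\cap z$ and $v=x\setminus z$. Then
$$v\subseteq B(u,z),\qquad z\setminus u\subseteq B(u,x).\tag{2}$$

*Main phases.* Suppose a main phase starts at $x=u\cup v$ in state $s$, and put $g=h(u,x)$. While the stack is nonempty, the phase treats the top event as follows:

- it accepts the event if it lies in $z\setminus u$;
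- it rejects the event if it is in conflict with an event of $z\setminus u$;
- otherwise the event lies in $E_z$, and the phase ends.

By (∗∗), the course of the phase, read in the chart $\varphi_x$, is determined by $s$ and $\varphi_x(z\setminus u)$. By (2), $\varphi_x=g\varphi_u$ on $z\setminus u$.

So $u,z,g,s$ determine the final state $s'$ and the part $u'$ of $z$ accepted by the end of the phase. They do so independently of $D$ and $v$. Write
$$F_{u,z}(g,s)=(u',s').$$
This partial function is defined on the pairs $(g,s)$ that occur in this way in some search.

*Summaries.* For configurations $u\subseteq z$ define
$$T_0(u,z)=h(u,z),$$
$$T_{k+1}(u,z)=\Big(h(u,z),\ \ (g,s)\mapsto\big(s',T_k(u',z)\big)\Big),$$
where $(u',s')=F_{u,z}(g,s)$ and the second component is a partial function. There are finitely many holonomies $g$ and states $s$. By induction, each $T_k$ has finite range. Put
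$$T(z)=T_{dK+1}(\emptyset,z).$$

*Simulation.* Given only $T(z)$ and $\varphi_z(w)$, we follow the search for $D$. At the start of each main phase we know
$$s,\qquad \varphi_z(v),\qquad T_k(u,z),$$
where $k$ starts at $dK+1$ and drops by one in each main phase. This holds initially, when $u=v=\emptyset$ and $s$ is the fixed initial state.

To cross a main phase, use $h(u,z)$ and (2) to convert $\varphi_z(v)$ into $\varphi_u(v)$. By (∗) this gives $g=h(u,u\cup v)$. The table in $T_k(u,z)$ then gives $s'$ and $T_{k-1}(u',z)$. The set $v$ is unchanged.

If the stack is now empty, the search is over. Otherwise a detour begins. Rename $u'$ as $u$, so that the detour starts at $x=u\cup v$ and we know $h(u,z)$.

Every event $c$ queried in the detour satisfies $[c]\cap z\subseteq u$. So it is accepted exactly when it lies in
$$W=(w\setminus v)\cap B(u,z).$$
We know $\varphi_z(W)$, since $\varphi_z(B(u,z))$ is the range of $h(u,z)$. We can convert between $\varphi_z$ and $\varphi_u$ on $v\cup W$ by $h(u,z)$, and then between $\varphi_u$ and $\varphi_x$ on $W$ by (∗).

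By (∗∗) we can therefore follow the detour query by query. We obtain every state in it and the $\varphi_z$-image of every event it accepts. This gives the data for the next main phase.

By Lemma 10 there are at most $dK+1$ main phases, so the simulation reaches the end of the search.

Finally take $D=[f]$. Then $\varphi_z(w)$ is the downward closure of $\varphi_z(f)$ in $M_{q(z)}$. The event $f$ is accepted in a detour, so the simulation finds the state just before its query. That state is $\lambda(f)$. ∎

**Proof of (d) ⇒ (a).** For a view $z$ in $x$, let $V_z\subseteq B(z,x)$ be its view class. Define the *signature* of $x$ to be $q(x)$ together with
$$\{(\varphi_x(V_z),\ h(z,x),\ T(z)) : z\text{ is a view in }x\}.$$
By finite holonomy and Lemmas 7 and 11, there are finitely many signatures.

Let $f\in E_x$. From the signature and $\varphi_x(f)$ we find the triple belonging to the view $z$ of $f$. We then find $\varphi_z(f)=h(z,x)^{-1}\varphi_x(f)$, and then $\lambda(f)$ by Lemma 11.

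So if $x$ and $y$ have the same signature, $\theta_{xy}=\varphi_y^{-1}\varphi_x$ preserves $\lambda$. Thus $\lambda$ is regular. It is nice by Lemma 9, and Fact A completes the proof of Theorem 1. ∎

## 4. Hyperbolic structures and bounded nets

Call $E$ *$\delta$-thin* if
$$\min(|x\setminus y|,|y\setminus x|)\le\delta$$
for all configurations $x,y$ whose union is a configuration. The next lemma is a form of the standard grid criterion for hyperbolicity of median graphs.

**Lemma 12.** $E$ is hyperbolic if and only if it is $\delta$-thin for some $\delta$.

*Proof.* Distance in the domain is the size of the symmetric difference. So the Gromov product of $x$ and $y$ at $\emptyset$ is $|x\cap y|$. Hyperbolicity means that, for some $\delta$ and all $x,y,z$,
$$|x\cap y|\ge\min(|x\cap z|,|y\cap z|)-\delta.$$
Taking $z=x\cup y$ gives thinness. Conversely, thinness applied to $x\cap z$ and $y\cap z$ gives the inequality. ∎

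**Proof of Theorem 3.** Necessity follows from Theorem 1. For sufficiency, let $E$ be $\delta$-thin with a congruence of finite index. We show that the holonomy is finite.

By (∗) and finite branching, pairs $x\subseteq y$ with $|y\setminus x|\le\delta$ give finitely many holonomies.

Suppose $|y\setminus x|>\delta$ and $e\in B(x,y)$. Thinness applied to $y$ and $x\cup[e]$ gives
$$|[e]\setminus x|=|[e]\setminus y|\le\delta.\tag{3}$$
So $h(x,y)$ is a partial map between the finite sets $\{a\in M_q:|[a]|\le\delta\}$ for $q=q(x)$ and $q=q(y)$. There are finitely many such maps. Thus (d) holds, and $E$ is a net unfolding.

For the last assertion, let $E$ be presented by a finite complex $Y$. Put $x\sim y$ if they lie over the same vertex of $Y$. The unique deck transformation taking $x$ to $y$ maps the domain above $x$ onto the domain above $y$, and so induces an isomorphism $E_x\to E_y$. By uniqueness, these isomorphisms form a congruence, and its index is finite. ∎

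**Proof of Theorem 6.** In the individual-token unfolding [10, 14], tokens have identities. An event is a transition together with a set of concurrent tokens matching its inputs. A token is identified by its origin, its place, and its index among the tokens with that origin and place. Each configuration $x$ leaves a set of tokens, and $E_x$ is the unfolding started from that set.

We arrange these tokens in a list $L(x)$. Fix an order on the initial tokens and on the outputs of each transition. When an event occurs, replace the first token it consumes by its outputs, and delete the other tokens it consumes.

Concurrent events consume disjoint nonempty sets of tokens, so their operations on lists commute. Any two runs from $\emptyset$ to $x$ differ by exchanges of adjacent concurrent events. Hence $L(x)$ is well defined.

Put $x\sim y$ if $L(x)$ and $L(y)$ spell the same word of places. Matching tokens by position induces $\theta_{xy}$, and this is a congruence. Its index is finite because the net is bounded.

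For $x\subseteq y$, the bystanders are exactly the events generated from the tokens common to $L(x)$ and $L(y)$. So $h(x,y)$ is determined by the two words and the partial bijection between positions that hold the same token. There are finitely many possibilities, so (d) holds. ∎

## 5. Undecidability

Chalopin and Chepoi [6] turned aperiodic 4-way deterministic tile sets into counterexamples, and proposed a reduction from Lukkarila's theorem. The missing step was to produce a net when the tiles do not tile the plane. Theorem 3 supplies it.

**Proof of Theorem 4.** Given a 4-way deterministic tile set, let $\mathcal T$ be its product with the Kari–Papasoglu set. Then $\mathcal T$ is 4-way deterministic and has no periodic tiling. It tiles the plane exactly when the given set does.

Build a directed square complex $Y$ with:

- one vertex for each tile;
- a horizontal edge $t\to t'$ whenever $t'$ fits to the right of $t$;
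- a vertical edge $t\to t'$ whenever $t'$ fits above $t$;
- one square for each legal $2\times2$ block.

Add a root with an edge to every tile. Also add edges from tiles to new leaves, so that distinct tiles have distinct out-degrees.

Each corner of a square joins a horizontal and a vertical edge end. Any three tiles of a block determine the fourth. So the links are simple and bipartite, and $Y$ is nonpositively curved.

Let $E$ be the event structure presented by $Y$ and its root. If a configuration $x$ lies over a tile, then $|\mathrm{en}(x)|$ determines that tile. We show that $E$ is a net unfolding exactly when $\mathcal T$ does not tile the plane.

*Suppose $\mathcal T$ does not tile the plane.* By compactness, for some $n\ge2$ there is no legal $n\times n$ square.

Let $x$ and $y$ be configurations whose union is a configuration, with $k=|x\setminus y|\ge1$ and $l=|y\setminus x|\ge1$. Choose runs from $x\cap y$ to $x$ and to $y$. The unions of their terms form a $k\times l$ grid of squares in the domain.

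Each square projects to a legal block. Opposite edges of a square are both horizontal or both vertical, so the steps of one run are all horizontal and those of the other are all vertical. We obtain a legal rectangle with sides $k+1$ and $l+1$. Hence $\min(k,l)<n$.

So $E$ is $n$-thin. By Lemma 12 and Theorem 3, it is a net unfolding.

*Suppose $E$ is the unfolding of a safe net with $p$ places.* By the proof of (a) ⇒ (b), it has a congruence with at most $m=2^p$ classes and only local loops.

Assume there is a legal $(m+1)\times(m+1)$ square. It lifts to a grid of configurations
$$x_{ij}=x_{00}\cup\{a_1,\dots,a_i\}\cup\{b_1,\dots,b_j\}\qquad(0\le i,j\le m).$$
There are $i<i'$ with $x_{i0}\sim x_{i'0}$. Every $b_j$ is a bystander of this loop, and is therefore fixed. Hence $x_{ij}\sim x_{i'j}$ for all $j$, so columns $i$ and $i'$ carry the same tiles.

Likewise, two rows carry the same tiles. The rectangle between these columns and rows repeats to give a periodic tiling, a contradiction. So there is no legal square of side $2^p+1$, and $\mathcal T$ does not tile the plane.

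Undecidability now follows from Fact C. A computable bound on $p$ would reduce the tiling problem to checking squares of one computable size, so no such bound exists. ∎

## 6. Continuum many regular hyperbolic structures

We attach a double cover to each circle around the origin of the hyperbolic plane. Away from the origin, a residual sees only arcs, over which every double cover is trivial. The idea of a twist that cannot be seen locally is familiar from Cai, Fürer and Immerman [5].

### The base structure

Tile the hyperbolic plane by squares, five at each vertex, and choose a root. This is a CAT(0) square complex. By Fact B, its 1-skeleton is the domain of a hyperbolic event structure $P$.

Level $n$ consists of the configurations of size $n$, and has the usual description:

- The root has five children, and each level $n\ge1$ is cyclically ordered.
- Every other vertex has either one parent and four consecutive children, or two parents and three consecutive children.
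- The last child of each vertex is the first child of the next. No other children are shared.

Call two distinct configurations *adjacent* if they have a common child. Let $\Gamma$ be the resulting graph. It consists of the isolated root and one cycle $\Gamma_n$, of length at least five, for each level $n\ge1$.

We need three properties.

**(P1)** If $x\ne\emptyset$, the configurations containing $x$ induce a disjoint union of paths in $\Gamma$.

Indeed, $x$ contains an initial event $a$, which is in conflict with some initial event $b$. The vertex $\{b\}$ has descendants on all higher levels, and none of them contains $x$. So no cycle $\Gamma_n$ lies entirely above $x$.

**(P2)** $P$ is regular.

The descendants of $x\neq\emptyset$ form a proper arc on each level. Record each vertex by its number of children. The next arc is then obtained by the substitution $4\mapsto3443$, $3\mapsto343$, with neighbouring ends identified. So the number of children of $x$ determines $P_x$.

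**(P3)** $P$ has no maximal event.

The vertex $[e]$ has one parent, hence four children. A middle child also has one parent, so it equals $[f]$ for some $f>e$.

### Proof of Theorem 5

Let $S$ be any set of positive integers. Choose a double cover $\Gamma^S\to\Gamma$ that is connected over $\Gamma_n$ exactly when $n\in S$.

Form $E^S$ by adding the vertices of $\Gamma^S$ to $P$ as new maximal events. Below, $\mathrm{en}$ refers to $P$.

- A new event over $v$ has exactly the events of $v$ as its strict predecessors.
- It is in conflict with exactly those events of $P$ that lie outside $v\cup\mathrm{en}(v)$.
- Two distinct new events are in conflict unless they are adjacent in $\Gamma^S$.

*Conflict is hereditary.* Let $p\#r<r'$. Then $r\in P$.

If $r'\in P$, then $p\#r'$ follows from heredity in $P$ or from the fact that $v\cup\mathrm{en}(v)$ is downward closed.

Suppose $r'$ is new and lies over $v'$, so that $r\in v'$. If $p\in P$, then $p\notin v'\cup\mathrm{en}(v')$. If $p$ is new and lies over $v$, then $v'\not\subseteq v\cup\mathrm{en}(v)$, so $v'$ is neither equal nor adjacent to $v$. In both cases $p\#r'$.

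*$E^S$ is hyperbolic.* The graph $\Gamma^S$ has no triangles, so a configuration contains at most two new events. If $P$ is $\delta$-thin, then $E^S$ is $(\delta+2)$-thin.

*$E^S$ is regular.* Suppose a configuration contains a new event $t$ over $v$. Its residual consists of events of $\mathrm{en}(v)$ and neighbours of $t$, so it has at most seven events.

Now let $x$ be a configuration of $P$. Let $x^\circ$ be $x$ without its maximal events, of which there are at most two.

A new event over $v$ lies in $E^S_x$ exactly when $x\subseteq v\cup\mathrm{en}(v)$. This forces $x^\circ\subseteq v$. If the event is enabled, then also $v\subseteq x$, so branching is bounded.

It follows that $E^S_x$ is determined up to isomorphism by three things:

- the residual $P_{x^\circ}$;
- its configuration $x\setminus x^\circ$, of size at most two;
- the restriction of the double cover to the configurations containing $x^\circ$.

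If $x^\circ\ne\emptyset$, this restricted cover is trivial by (P1). Then (P2) leaves finitely many possibilities for $E^S_x$. Only finitely many $x$ have $x^\circ=\emptyset$. Hence $E^S$ is regular.

*$E^S$ determines $S$.* By (P3), the new events are exactly the maximal events. For $n\ge1$, those with $n$ strict predecessors lie over $\Gamma_n$. Their concurrency graph is connected exactly when $n\in S$.

So the structures $E^S$ are pairwise non-isomorphic. There are only countably many finite nets and finite pointed complexes, which proves the theorem. ∎

### Coherence cannot be dropped

Every regular $\delta$-thin structure, and so every $E^S$, satisfies the condition on infinite runs in Corollary 2.

To see this, choose $y_0\subset y_1\subset\cdots$ in an infinite run, with $|y_{i+1}\setminus y_i|>\delta$ and with isomorphisms $\psi_i:E_{y_i}\to M$ to one residual $M$. For $i<j$, let $p_{ij}$ send $\psi_i(e)$ to $\psi_j(e)$ for $e\in B(y_i,y_j)$.

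By (3), the $p_{ij}$ are partial injections of one finite set. By (1), $p_{ik}=p_{jk}p_{ij}$. Ramsey's theorem gives $i<j<k$ with $p_{ij}=p_{jk}=p_{ik}$. An idempotent partial injection is the identity on its domain, so $\psi_j^{-1}\psi_i$ fixes every bystander.

Neither part of condition (c) can therefore be omitted. The tiling examples have congruences of finite index but lack local repetitions. All but countably many $E^S$ have local repetitions on every infinite run, but by Theorem 3 have no congruence of finite index. Theorem 1 shows that coherence and locality together suffice.
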